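\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ma}{\mathcal A}
\newcommand{\mb}{\mathcal B}
\newcommand{\mf}{\mathcal F}
\newcommand{\mg}{\mathcal G}
\newcommand{\mh}{\mathcal H}

\begin{document}

\title{Elementary proofs of the sharp results on disjoint cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the largest $m$ for which an $n$-set carries two disjoint, cross-intersecting families, each consisting of $m$ sets of size $k$. Frankl and Kupavskii showed that the threshold for $f(n,k)=\lfloor\frac12\binom{n-1}{k-1}\rfloor$ is $n=k^2\log_2e+O(k)$. Their proof rests on M\"ors's extension of the Hilton--Milner Theorem to two families. We prove their theorem from first principles, with the same ranges of $n$ and for every $k\ge2$. The argument consists of one observation about shifted families and one extremal choice. It also gives a short proof of their formula for the case where neither family is a star.
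\end{abstract}

\section{Introduction}
\label{sec:1}

Write $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$, and let $\binom{[n]}k$ stand for the family of $k$-element subsets of $[n]$. We assume $n>2k\ge4$ throughout. A family is {\em intersecting} if no two of its members are disjoint, and it is a {\em star} if some element lies in all its members. The subject starts with the following result.

\vskip6pt\noindent{\bf Erd\H os--Ko--Rado Theorem (\cite{EKR}).} {\em An intersecting subfamily of $\binom{[n]}k$ has at most $\binom{n-1}{k-1}$ members.}
\vskip6pt

Hilton and Milner \cite{HM} found the best bound for intersecting families other than stars. Their result has a version for two families.

\begin{definition}
Families $\ma$ and $\mb$ are {\em cross-intersecting} if each member of $\ma$ meets each member of $\mb$. They are {\em disjoint} if they have no member in common.
\end{definition}

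\noindent{\bf M\"ors Theorem (\cite{M}, see also \cite{Fu}).} {\em If $\ma,\mb\subset\binom{[n]}k$ are cross-intersecting and neither is a star, then one of them has at most $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ members.}

\begin{definition}
Let $f(n,k)$ be the largest value of $\min\{|\ma|,|\mb|\}$ for disjoint, cross-intersecting $\ma,\mb\subset\binom{[n]}k$. Let $f^*(n,k)$ be the largest value when, in addition, neither family is a star.
\end{definition}

The $k$-sets through a fixed element can be split into two nearly equal parts. Kupavskii conjectured (cf.\ \cite{FK1}) that this is optimal, that is,
\begin{equation}\label{eq:conj}
f(n,k)=\left\lfloor\frac12\binom{n-1}{k-1}\right\rfloor.
\end{equation}
Huang \cite{H} used shifting and induction to obtain \eqref{eq:conj} for $n\ge2k^2$, and gave counterexamples for smaller $n$. Frankl and Kupavskii, who found counterexamples independently, showed that the right coefficient of $k^2$ is $c=\log_2e=1.44269\ldots$

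\begin{theorem}[{\cite[Theorem 1.4]{FK1}}]\label{th:main}\leavevmode
\begin{itemize}
\item[{\rm (i)}] Equality \eqref{eq:conj} holds for $n\ge ck^2+(2-c)k$.
\item[{\rm (ii)}] Equality \eqref{eq:conj} does not hold for $n\le ck^2-2ck+1$.
\end{itemize}
\end{theorem}

In \cite{FK1} part (i) is a quick deduction from the M\"ors Theorem, which carries all the difficulty. The aim of this note is to prove Theorem~\ref{th:main} without it. We replace it by Lemma~\ref{lem:shift} and Proposition~\ref{prop:centre}, whose proofs take a few lines each. No outside theorem is used, not even those of Erd\H os--Ko--Rado or Kruskal--Katona.

The saving comes from disjointness. Because of it, an exact bound for pairs of non-stars is unnecessary: it is enough to find an element missed by at most $\binom{n-3}{k-3}$ members of each family. We find it by considering a smallest set that meets {\em almost} all members of one family.

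The same two statements give the second result of \cite{FK1}, proved there by means of the diversity theorem of \cite{FK2} and a structural analysis.

\begin{theorem}[{\cite[Theorem 5.4]{FK1}}]\label{th:star}
If $k\ge5$ and $n\ge k^3$, then
\[
f^*(n,k)=\left\lfloor\frac12\left(\binom{n-1}{k-1}-\binom{n-2k}{k-1}\right)\right\rfloor+1.
\]
\end{theorem}

The ingredients are classical. Shifting comes from \cite{EKR}; see the survey \cite{F1}. Bounding a degree by adding one element at a time is the branching argument of Erd\H os and Lov\'asz \cite{EL}, developed for instance in \cite{FW}. Playing the sets that contain an element against those that miss it is standard in work on degrees and diversity \cite{F2,FK2}. Recently Wen and Lv \cite{WL} used covers and a peeling procedure to extend the M\"ors Theorem to cross $t$-intersecting families, $t\ge2$, for $n\ge t+(k-t)\max\{30(t+2),2ek\}$. Our contribution concerns the upper bounds only. The constructions are those of \cite{H,FK1}.

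\section{Tools for the proofs}
\label{sec:2}

For a family $\mf$ and a set $R$ put
\[
\mf(R)=\{F\setminus R:\ R\subset F\in\mf\},\qquad \mf(\bar R)=\{F\in\mf:\ F\cap R=\emptyset\}.
\]
When $R=\{x\}$ we write $\mf(x)$ and $\mf(\bar x)$. Two abbreviations will be convenient:
\[
w_i=\binom{n-i}{k-i},\qquad h_t=\binom{n-1}{k-1}-\binom{n-t-1}{k-1}.
\]
Here $w_i$ counts the $k$-sets containing a given $i$-set, so $w_i=0$ for $i>k$. The number $h_t$ counts the $k$-sets that contain a given element $x$ and meet a given $t$-set avoiding $x$. Note that $w_2\ge2w_3$.

We recall shifting. For $i<j$, the {\em $(i,j)$-shift} of a family $\mf$ replaces each member $F$ such that $j\in F$, $i\notin F$ by $(F\setminus\{j\})\cup\{i\}$, unless the latter set is already in $\mf$. This does not change $|\mf|$.

Applied to both families of a cross-intersecting pair $\mg,\mh$, the shift gives a cross-intersecting pair. Indeed, suppose that members $G,H$ of the respective resulting families are disjoint. They are not both old, and they are not both new, since new sets contain $i$. Say $G$ replaced $G_0\in\mg$ and $H\in\mh$ stayed. Then $i\notin H$, and $j\in H$ because $H$ meets $G_0$. As $H$ stayed, $(H\setminus\{j\})\cup\{i\}$ belongs to $\mh$. But this set is disjoint from $G_0$, a contradiction.

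Each replacement lowers the sum of the elements of a set. So after finitely many shifts both families are {\em shifted}: replacing an element of a member by a smaller element outside that member always gives a member.

The next lemma is a crude form of a bound usually derived from the Kruskal--Katona Theorem.

\begin{lemma}\label{lem:shift}
Let $\ma,\mb\subset\binom{[n]}k$ be cross-intersecting, let $R\subset[n]$ have size $r<k$, and let $1\le t\le k$. If $|\mb(\bar R)|>w_{t+1}$, then
\begin{align}
|\ma(R)|&\le w_r-\binom{n-r-t}{k-r}+\binom{k+1-t}2w_{r+2}\label{eq:fine}\\
&\le tw_{r+1}+\binom k2w_{r+2}.\label{eq:crude}
\end{align}
\end{lemma}

\begin{proof}
Relabel so that $[n]\setminus R=[n-r]$. Shift the cross-intersecting pair $\ma(R),\mb(\bar R)$ on $[n-r]$ until it becomes a shifted pair $\mg,\mh$. Since $|\mh|>w_{t+1}$, some member of $\mh$ omits an element $i\le t+1$. By shiftedness $\mh$ contains $[k+1]\setminus\{i\}$, and hence $[k+1]\setminus\{j\}$ for every $j\in[t+1,k+1]$. Therefore each member of $\mg$ either meets $[t]$ or contains two elements of $[t+1,k+1]$. Counting the $(k-r)$-sets of these two kinds gives both inequalities.
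\end{proof}

For $2\le s\le k$ define
\[
L_s=w_2+sk^{s-2}\left(w_s+\binom k2w_{s+1}\right),\qquad\text{and let}\quad L=\max_{2\le s\le k}L_s.
\]
The following statement is the heart of the proof. It is a rough counterpart of the diversity theorem of \cite{FK2}.

\begin{proposition}\label{prop:centre}
If $\ma,\mb\subset\binom{[n]}k$ are cross-intersecting and $|\ma|,|\mb|>L$, then some $x\in[n]$ satisfies $|\ma(\bar x)|\le w_3$ and $|\mb(\bar x)|\le w_3$.
\end{proposition}

\begin{proof}
Choose a set $S$ of least size $s$ such that $\min\{|\ma(\bar S)|,|\mb(\bar S)|\}\le w_2$; say $|\ma(\bar S)|\le w_2$. Any member of $\mb$ is a candidate for $S$ and the empty set is not, so $1\le s\le k$.

Suppose that $s\ge2$, and let $\Delta_r=\max\{|\ma(R)|:|R|=r\}$. By minimality, $|\mb(\bar R)|>w_2$ whenever $|R|<s$. In particular some $B\in\mb$ avoids $R$, and every member of $\ma$ containing $R$ also contains one of the $k$ elements of $B$. Hence $\Delta_r\le k\Delta_{r+1}$ for $r<s$. Moreover, \eqref{eq:crude} with $t=1$ gives $\Delta_{s-1}\le w_s+\binom k2w_{s+1}$. Thus
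\[
|\ma|\le|\ma(\bar S)|+s\Delta_1\le w_2+sk^{s-2}\Delta_{s-1}\le L_s,
\]
contrary to the assumption.

So $S=\{x\}$ for some $x$, and $|\ma(x)|>L_2-w_2\ge2w_2+\binom k2w_3$. Now \eqref{eq:crude} with $t=2$ forces $|\mb(\bar x)|\le w_3$. As $w_3\le w_2$, this last step can be repeated with $\ma$ and $\mb$ exchanged, and it gives $|\ma(\bar x)|\le w_3$.
\end{proof}

\section{The proof of Theorem \ref{th:main}}
\label{sec:3}

We begin with (i), whose hypothesis reads $n\ge ck(k-1)+2k$. It enters only through two numerical facts, the first of which is also used in \cite{FK1}.

\begin{claim}\label{cl:num}
If $n\ge ck(k-1)+2k$, then $h_k\le w_1/2$ and $L\le w_1/2$.
\end{claim}

\begin{proof}
The first inequality follows from
\[
\frac{w_1}{w_1-h_k}=\prod_{i=1}^{k-1}\left(1+\frac k{n-k-i}\right)\le\exp\frac{k(k-1)}{n-2k}\le e^{1/c}=2.
\]

For the second, note that $n-2\ge(ck+2)(k-1)$, so $w_1\ge(ck+2)w_2$. Also
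\[
w_{i+1}=\frac{k-i}{n-i}\,w_i\le\frac{k-i}{ck(k-1)}\,w_i\qquad(1\le i\le k),
\]
whence $k^{s-2}w_s\le c^{2-s}w_2$ and $\binom k2w_{s+1}\le\frac{k-s}{2c}w_s$. For $s\ge3$ we have $2c<s<c^s$, because $\frac43<c<\frac32$ and $c^3>3$. Hence
\[
L_s\le w_2+\frac s{c^s}\cdot\frac{c(2c+k-s)}2\,w_2\le\left(1+\frac{ck}2\right)w_2\le\frac{w_1}2.
\]
For $s=2$ the inequality $L_2\le w_1/2$ says that
\[
6+\frac{2k(k-1)(k-2)}{n-2}\le\frac{n-1}{k-1}.
\]
If $k=2,3,4,5$, then $n\ge7,15,26,39$, respectively. The left side is then at most $6,7,8,9\frac14$ and the right side is at least $6,7,8\frac13,9\frac12$. If $k\ge6$, it is enough to check $6+\frac{2k(k-2)}{ck+2}\le ck+2$. This rearranges to $(c^2-2)k^2+(4-2c)k\ge8$, which holds since $c^2-2>0.08$ and $4-2c>1$.
\end{proof}

Splitting the $k$-sets through one element gives $f(n,k)\ge\lfloor w_1/2\rfloor$. For the upper bound, suppose that $\ma,\mb\subset\binom{[n]}k$ are disjoint and cross-intersecting with $|\ma|,|\mb|>w_1/2$. By Claim~\ref{cl:num} we may take $x$ as in Proposition~\ref{prop:centre}.

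Since $|\ma\cup\mb|>w_1$, some member of the union misses $x$; say it is $B\in\mb$. Then $|\ma(x)|\le h_k<|\ma|$, so some $A\in\ma$ misses $x$ too. Every member of $\ma\cup\mb$ meets $A$ or $B$. As $A\cap B\ne\emptyset$, at least $w_2$ of the $k$-sets through $x$ meet both $A$ and $B$, so at most $2h_k-w_2$ of them meet $A$ or $B$. Therefore
\[
w_1<|\ma\cup\mb|\le(2h_k-w_2)+2w_3\le2h_k\le w_1.
\]
This contradiction proves (i).

\medskip
For (ii) we follow \cite{H,FK1}. Here $n-1<c(k-1)^2$, so
\[
\frac{w_1-h_{k-1}}{w_1}=\prod_{i=1}^{k-1}\left(1-\frac{k-1}{n-i}\right)\le\exp\left(-\frac{(k-1)^2}{n-1}\right)<\frac12.
\]
Thus $h_{k-1}>w_1/2$, and we can let $\ma$ consist of $\lfloor w_1/2\rfloor+1$ of the $k$-sets that contain $1$ and meet $[2,k]$. Let $\mb$ consist of all other $k$-sets containing $1$, together with the sets $[2,k]\cup\{j\}$ for $k<j\le n$. The two families are disjoint and cross-intersecting, and $|\mb|\ge w_1/2-1+n-k>w_1/2$. Hence \eqref{eq:conj} fails.\hfill$\square$

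\section{Determining $f^*(n,k)$ for $n\ge k^3$, $k\ge5$}
\label{sec:4}

In our notation Theorem~\ref{th:star} states that $f^*(n,k)=\lfloor h_{2k-1}/2\rfloor+1$.

The lower bound is given by the following construction from \cite{FK1}. Put $P=[2,k+1]$ into $\ma$ and $Q=[k+1,2k]$ into $\mb$. Then distribute the $h_{2k-1}$ sets of size $k$ that contain $1$ and meet $P\cup Q$. Those missing $P$ go to $\ma$, the equally many missing $Q$ go to $\mb$, and the rest are shared as evenly as possible. The families are disjoint and cross-intersecting, and each has at least $\lfloor h_{2k-1}/2\rfloor+1$ members. Each contains two disjoint sets, so neither is a star.

For the upper bound we again need two numerical facts.

\begin{claim}\label{cl:num2}
If $k\ge5$ and $n\ge k^3$, then $L\le h_{2k-1}/2$ and $h_{k-1}+2w_3\le h_{2k-1}/2$.
\end{claim}

\begin{proof}
Since $n-2\ge k(k+2)(k-2)$, we have $w_i\ge k(k+2)w_{i+1}$ for all $i\ge2$. Hence $L_s$ decreases with $s$, and $L=L_2=3w_2+k(k-1)w_3$. The first two terms of inclusion--exclusion give $h_{2k-1}\ge(2k-1)w_2-\binom{2k-1}2w_3$. Thus
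\[
h_{2k-1}-2L\ge(2k-7)w_2-4k^2w_3\ge k\bigl((2k-7)(k+2)-4k\bigr)w_3>0.
\]
Next, split a $(2k-1)$-set into parts of sizes $k-1$, $k-1$ and $1$. There are $k^2-1$ pairs with elements in different parts, so inclusion--exclusion over the parts gives
\[
h_{2k-1}\ge2h_{k-1}+w_2-(k^2-1)w_3\ge2h_{k-1}+4w_3.\qedhere
\]
\end{proof}

Suppose that $\ma,\mb\subset\binom{[n]}k$ are disjoint and cross-intersecting, that neither is a star, and that $|\ma|,|\mb|>h_{2k-1}/2+1$. By Claim~\ref{cl:num2} we may take $x$ as in Proposition~\ref{prop:centre}. Choose $A\in\ma(\bar x)$ and $B\in\mb(\bar x)$. As observed in \cite{FK1}, every member of $\ma\cup\mb$ meets the set $A\cup B$, which has at most $2k-1$ elements. By disjointness, $|\ma(x)|+|\mb(x)|\le h_{2k-1}$.

Hence $|\ma(\bar x)|+|\mb(\bar x)|>2$, and we may assume $|\mb(\bar x)|>1=w_k$. Now \eqref{eq:fine} with $R=\{x\}$ and $t=k-1$ gives $|\ma(x)|\le h_{k-1}+w_3$. Consequently
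\[
|\ma|\le h_{k-1}+2w_3\le h_{2k-1}/2,
\]
a contradiction. This proves Theorem~\ref{th:star}.\hfill$\square$

\end{document}
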